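\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}

\title{Galois module classes and discriminant counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $K$ be a number field and $G$ a finite abelian group. Agboola asked whether the rings of integers of the tame $G$-extensions of $K$, ordered by discriminant, are equidistributed among the realisable classes. Foster had proved this for elementary abelian $G$. We answer the question in the negative and show that Foster's theorem is best possible: for every other abelian group, equidistribution fails over almost all imaginary quadratic fields. We also show that $\Q$ is the only number field over which it holds for all cyclic groups. The proofs rest on a formula for the limiting distribution, valid for every $K$ and $G$.

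\bigskip
\noindent{\bf\Large Introduction}
\bigskip

Let $N/K$ be a tame Galois extension of number fields with group $G$, or more generally a tame Galois $G$-algebra over $K$. By a theorem of Noether, $\OO_N$ is locally free over $\OO_K[G]$, and so it has a class in $\Cl(\OO_K[G])$. The classes obtained in this way are called {\it realisable}. Throughout this paper $G$ is abelian. When $K=\Q$ the only realisable class is the trivial one, by the Hilbert--Speiser theorem. No other number field has this property for all $G$ (see [GRRS]). In general the realisable classes form a subgroup, which was determined by McCulloh in [M].

Much less is known about how often each class occurs. The following is Question 1.1 of Agboola's paper [A].

\medskip
\noindent{\it When the tame $G$-extensions of $K$ are ordered by discriminant, is the limiting proportion having a given realisable class independent of that class?}
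\medskip

\noindent Foster showed in [F] that this is so when $G$ is elementary abelian. Agboola obtained asymptotic formulas for all abelian $G$ and a range of counting functions, and he proved equidistribution when extensions are ordered by the product of their ramified primes. His formulas suggest that the discriminant behaves differently, but as far as we know no failure of equidistribution has been proved. For equidistribution theorems on the coarser Steinitz class we refer to [KW] and [L].

Our object is to show that failure is the rule. The underlying reason is a feature of the discriminant which is visible in Wright's work [Wr]. It was brought out by Wood in [Wo], and used by Bartel and Lenstra in [BL] in connection with class group heuristics. A typical extension of large discriminant has many primes with inertia group of the least possible order, and very few with a larger one. The first kind spread the class of $\OO_N$ uniformly over the cosets of a certain subgroup $R_0$ of the group $R$ of realisable classes. Only the second kind move it from one coset to another. We bound the effect of these primes, and then use relations between resolvents to show that the index $[R:R_0]$ can be far too large for equidistribution to be possible.

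The paper is arranged as follows. Section 1 contains the notation and the statements. In Section 2 we express the class of a ring of integers in terms of local resolvents, following McCulloh. The limiting distribution is determined in Section 3. In Section 4 we bound $[R:R_0]$ from below and prove the two theorems on failure of equidistribution. Section 5 deals with the square root of the codifferent, for which a sharper result holds, and Section 6 gives two examples.

\section{Notation and main results}

Let $G\neq 1$ be a finite abelian group of order $n$ and exponent $m$, and let $l$ be the least prime divisor of $n$. We write $K^c$ for an algebraic closure of $K$ and $\Omega$ for its Galois group over $K$. The letter $v$ always denotes a finite prime of $K$, of norm $q_v$, and ``unramified'' refers to finite primes only.

A {\it $G$-extension} of $K$ is a Galois $G$-algebra $K_h$. Its isomorphism class corresponds to a continuous homomorphism $h:\Omega\to G$, and it is a field exactly when $h$ is surjective. If $h$ is tame, then its inertia groups $I_v(h)\subset G$ are cyclic, and the ring of integers $\OO_h$ has a class $c(h)\in\Cl(\OO_K[G])$. We let $R$ be the set of these classes. Class groups are written multiplicatively.

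By a {\it weight} we mean a real-valued function $w$ on the non-trivial cyclic subgroups of $G$ whose least value is $1$. We put $w(\{1\})=0$ and
$$D(h)=\prod_v q_v^{\,w(I_v(h))}.$$
The constant weight gives the norm of the product of the ramified primes. The {\it discriminant weight} is
$$w(I)=\frac{1-|I|^{-1}}{1-l^{-1}} .$$
For this weight the norm of the discriminant of $K_h/K$ is $D(h)^{n(1-1/l)}$, so that ordering by $D$ is ordering by discriminant. The discriminant weight is constant if and only if $G$ is elementary abelian.

We call a tame $h$ {\it minimal} if $w(I_v(h))\le 1$ for all $v$, and we let $R_0\subset R$ be the set of classes of minimal $h$. For a finite set $S$ of primes of $K$ we set
$$\delta_S(c)=\lim_{t\to\infty}\frac{\#\{h \mbox{ tame, unramified at } S:\ D(h)\le t,\ c(h)=c\}}{\#\{h \mbox{ tame, unramified at } S:\ D(h)\le t\}} .$$
We write $\delta=\delta_\emptyset$, and we define $\delta^*$ in the same way as $\delta$ but counting only fields. Finally we introduce the convergent sum
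\begin{equation}\label{sigma}
\sigma_S=\sum_{\substack{g\in G\\ w(\langle g\rangle)>1}}\ \ \sum_{\substack{v\notin S\\ g^{q_v-1}=1}} q_v^{-w(\langle g\rangle)},\qquad \sigma=\sigma_\emptyset .
\end{equation}

\begin{thm}\label{t1}
For all $K$, $G$, $w$ and $S$ the limits $\delta_S(c)$ and $\delta^*(c)$ exist, and $R_0$ is a subgroup of $R$.

\noindent i) For $c\in R$ the number $\delta_S(c)$ is positive and depends only on $cR_0$.

\noindent ii) We have $\delta_S(R_0)\ge \exp(-\sigma_S)$.

\noindent iii) If $R_0=R$, then $\delta_S$ is uniform on $R$ for every $S$. If $R_0\neq R$, then there is a finite set $S_1$ such that $\delta_S$ is not uniform for any $S\supset S_1$.
\end{thm}

The exact formula for $\delta_S$ is (\ref{formula}) below. Agboola's question concerns the case $S=\emptyset$. We measure the departure from equidistribution by
$$B=|R|\max_{c}\delta(c),\qquad B^*=|R|\max_c\delta^*(c).$$
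Thus the $G$-extensions are equidistributed exactly when $B=1$, and the fields exactly when $B^*=1$. Our main results are the following two theorems.

\begin{thm}\label{t2}
Let $w$ be a non-constant weight on $G$ and let $M$ be any real number.

\noindent i) The imaginary quadratic fields $K$ for which $B>M$ and $B^*>M$ have density one, when ordered by discriminant.

\noindent ii) If $G$ is a $2$-group and $w$ is the discriminant weight, then these inequalities hold for all but finitely many imaginary quadratic fields.
\end{thm}

\begin{thm}\label{t3}
Let $K\neq\Q$ be any number field. There is a sequence of cyclic groups $G$ along which, for the discriminant weight, both $B$ and $B^*$ tend to infinity.
\end{thm}

For a constant weight $R_0=R$, and for $K=\Q$ the group $R$ is trivial. We therefore obtain:

\begin{cor}
Order tame $G$-extensions by discriminant.

\noindent i) Given $G$, they are equidistributed among the realisable classes over every number field if and only if $G$ is elementary abelian.

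\noindent ii) Given $K$, they are equidistributed for every cyclic $G$ if and only if $K=\Q$.
\end{cor}

When $n$ is odd, the codifferent of a tame $K_h/K$ is the square of a fractional ideal $A_h$, which is again locally free over $\OO_K[G]$. We define $R^A$, $R_0^A$ and $\delta^A_S$ as above, with $A_h$ in place of $\OO_h$.

\begin{thm}\label{t4}
Let $G$ be cyclic of odd order. For all $K$, $w$ and $S$ the limits $\delta_S^A(c)$ exist and satisfy $\delta_S^A(c)\le\delta_S^A(1)$, with equality if and only if $c\in R_0^A$. In particular $\delta^A_S$ is uniform on $R^A$ if and only if $R^A_0=R^A$.
\end{thm}

\noindent{\bf Remarks.}

{\bf 1.} Theorem \ref{t2} is also a converse to Agboola's theorem. Among the weights above, only the constant one gives equidistribution over every number field.

{\bf 2.} For an individual pair $(K,G)$ with $R_0\ne R$, Theorem \ref{t1} shows that $\delta$ is not uniform as soon as $[R:R_0]>\exp(\sigma)$. For smaller indices we do not rule out accidental uniformity. Theorem \ref{t4} says that no such accident occurs for $A_h$ when $G$ is cyclic.

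\section{Resolvents and ramification types}

The results of this section are a reformulation of those in Sections 5 and 6 of [M]. We include proofs, since we need to count the extensions in each class, including those ramified at primes dividing $n$.

For each $v$ we fix a uniformiser $\pi_v$ of $K_v$ and an embedding $K^c\to K_v^c$. We write $\OO_v$ and $\OO_v^c$ for the valuation rings of $K_v$ and $K_v^c$. Let $L$ be $K$ or $K_v$, with absolute Galois group $\Omega_L$. For $h\in\Hom(\Omega_L,G)$ the algebra $L_h$ consists of the maps $y:G\to L^c$ with $\omega(y(g))=y(h(\omega)g)$, and $G$ acts by translation. The {\it resolvend}
$$r(y)=\sum_{g\in G}y(g)g^{-1}$$
identifies the $L[G]$-module $L_h$ with $\{\rho\in L^c[G]:\ \omega\rho=h(\omega)\rho\}$. The integral elements of $L_h$ correspond to the $\rho$ with integral coefficients, and the normal basis generators correspond to the invertible $\rho$.

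Let $T$ be the $K$-torus with $T(L)=L[G]^\times$ and let $T'=T/G$. An element of $T'(L)$ is represented by some $\rho\in L^c[G]^\times$ with $\omega\rho/\rho\in G$ for all $\omega$. We say that it {\it belongs to} the homomorphism $h:\omega\mapsto\omega\rho/\rho$. It is then the resolvend of a normal basis generator of $L_h$, taken modulo $G$.

Let $V_v\subset T'(K_v)$ be the subgroup of elements represented by units of $\OO_v^c[G]$. It is bounded, and it is open because it contains the image of $\OO_v[G]^\times$. For $v\nmid n$ it is the maximal compact subgroup. Write $\Af$ for the finite adeles of $K$. By the finiteness of class numbers of tori (Theorem 5.1 of [PR]), the group
$$C=T'(\Af)\Big/T'(K)\prod_vV_v$$
is finite. The isogeny $T\to T'$ induces a homomorphism
$$\iota:\ \Cl(\OO_K[G])=T(\Af)\Big/T(K)\prod_v\OO_v[G]^\times\ \longrightarrow\ C .$$
The $m$-th power map of $T'$ factors through $T\to T'$, so that
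\begin{equation}\label{mth}
\gamma^m\in{\rm im}\,\iota\qquad\mbox{for all }\gamma\in C.
\end{equation}

\begin{lemma}\label{unr}
A homomorphism $k:\Omega_{K_v}\to G$ is unramified if and only if some $u\in V_v$ belongs to it. In that case $u\cdot r(\OO_h)=r(\OO_{hk})$ for every $h\in\Hom(\Omega_{K_v},G)$.
\end{lemma}

\begin{proof}
If $k$ is unramified, then $\OO_k$ is free over $\OO_v[G]$ and $\OO_v^c\otimes\OO_k\cong\Map(G,\OO_v^c)$. The resolvend of a generator is therefore a unit of $\OO_v^c[G]$. Conversely, let $u$ be such a unit with $\omega u=k(\omega)u$. For $\omega$ in the inertia group we have $\omega u\equiv u$ modulo the maximal ideal of $\OO_v^c$, and so $k(\omega)=1$. The last assertion holds because multiplication by $u$ and by $u^{-1}$ preserves integrality of coefficients.
\end{proof}

Put $\widehat G=\Hom(G,\mu_m)$ and $X=\Hom(\mu_m,G)$, with their natural actions of $\Omega$. We define an $\Omega$-invariant pairing by
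$$\chi(x(\zeta))=\zeta^{m\langle\chi,x\rangle}\quad(\zeta\in\mu_m),\qquad \langle\chi,x\rangle\in\tfrac1m\Z\cap[0,1).$$
Let $E$ be the torus with $E(K^c)=\Map(X,K^{c\times})$. Then $E(K)$ is the unit group of a product of fields, one for each $\Omega$-orbit in $X$. The field attached to an element of order $e$ is $K(\mu_e)$. McCulloh's Stickelberger map $\Theta:E\to T'$ is given by
$$\chi(\Theta(f))=\prod_{x\in X}\big(f(x)^{1/m}\big)^{m\langle\chi,x\rangle}\qquad(\chi\in\widehat G).$$
Multiplying $f(x)^{1/m}$ by $\zeta$ multiplies $\Theta(f)$ by $x(\zeta)\in G$. Hence $\Theta$ is a well-defined homomorphism of $K$-tori.

Let $X_v=\{x\in X:\ x^{q_v-1}=1\}$. The elements of $X_v$ are fixed by $\Omega_{K_v}$. For $x\in X_v$ let $f_{v,x}\in E(K_v)$ take the value $\pi_v$ at $x$ and $1$ elsewhere, and put $\theta_{v,x}=\Theta(f_{v,x})$. Then $\theta_{v,1}=1$, and $\theta_{v,x}$ belongs to
$$h_{v,x}:\ \omega\mapsto x\big(\omega(\pi_v^{1/m})/\pi_v^{1/m}\big).$$
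The restriction to inertia of a tame $h\in\Hom(\Omega_{K_v},G)$ factors through the action on $\pi_v^{1/(q_v-1)}$. It follows that $h=h_{v,x}k$ for a unique $x\in X_v$ and an unramified $k$. We call $x$ the {\it type} of $h$. The inertia group of $h$ is $x(\mu_m)$.

\begin{lemma}\label{loc}
Let $h\in\Hom(\Omega_{K_v},G)$ be tame of type $x$. Modulo $G$, the resolvends of the $\OO_v[G]$-generators of $\OO_h$ are the elements of $\theta_{v,x}V_v$ which belong to $h$.
\end{lemma}

\begin{proof}
Any two generators differ by a unit of $\OO_v[G]$. By Lemma \ref{unr} it is therefore enough to find a generator with resolvend $\theta_{v,x}$ when $h=h_{v,x}$. We use the standard Kummer computation (compare the proof of Proposition 3.2 in [CT]). Let $I=x(\mu_m)$ have order $e$, and put $\varpi=(\pi_v^{1/m})^{m/e}$. Our algebra is induced from the $I$-extension $K_v(\varpi)$. The basis $1,\varpi,\dots,\varpi^{e-1}$ of $\OO_v[\varpi]$ consists of eigenvectors for the $e$ characters of $I$, and $e\in\OO_v^\times$. Hence $y=e^{-1}\sum_{0\le i<e}\varpi^i$ is a generator, and
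$$\chi(r(y))=\sum_{g\in I}\chi(g)^{-1}g(y)=\varpi^{e\langle\chi,x\rangle},$$
as required.
\end{proof}

A {\it global type} is a family ${\bf x}=(x_v)$ with $x_v\in X_v$ and $x_v=1$ for almost all $v$. Its support is the set of $v$ with $x_v\ne1$. We let $\theta({\bf x})\in C$ be the class of $(\theta_{v,x_v})_v$. Every tame $h:\Omega\to G$ has a global type.

\begin{prop}\label{glob}
There is an integer $n_0\ge 1$, depending only on $K$ and $G$, with the following property. The number of tame $h$ of type ${\bf x}$ with $c(h)=c$ is $n_0$ if $\iota(c)=\theta({\bf x})$, and is $0$ otherwise.
\end{prop}

\begin{proof}
Let $h$ have type ${\bf x}$ and let $y$ be a normal basis generator of $K_h$. Choose $t_v\in T(K_v)$ such that $t_vy$ generates the completion of $\OO_h$ at $v$. Then $(t_v)$ represents $c(h)$. By Lemma \ref{loc} we have $t_vr(y)\in\theta_{v,x_v}V_v$, and so $\iota(c(h))=\theta({\bf x})$.

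Conversely, suppose that $(t_v)$ represents $c$ and that $\iota(c)=\theta({\bf x})$. Then there is $\rho\in T'(K)$ with $t_v\rho\in\theta_{v,x_v}V_v$ for all $v$. Write $\rho=r(y)$, where $y$ is a normal basis generator of some $K_h$. By the two lemmas, $h$ is tame of type ${\bf x}$ and each $t_vy$ is a local generator of $\OO_h$. Thus $c(h)=c$.

Finally, the $h$ of a given type form a coset of the finite group $H$ of unramified homomorphisms $\Omega\to G$. Lemma \ref{unr} gives $c(hk)=c(h)c(k)$ for $k\in H$. We may therefore take $n_0$ to be the order of the kernel of $c$ on $H$.
\end{proof}

We write $w(x)=w(x(\mu_m))$ and $D({\bf x})=\prod_v q_v^{w(x_v)}$. We call ${\bf x}$ minimal if $w(x_v)\le1$ for all $v$. Let $F_1,\dots,F_b$ be the fields attached to the $\Omega$-orbits in $\{x:w(x)=1\}$, and let $E_0$ be the corresponding factor of $E$. We denote by $C_0$ and $C_1$ the images in $C$ of $E_0(\Af)$ and $E(\Af)$ under $\Theta$.

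\begin{cor}\label{groups}
Each element of $C_1$ (resp. $C_0$) is $\theta({\bf x})$ for a type (resp. a minimal type) whose support avoids any given finite set. Consequently $R=\iota^{-1}(C_1)$ and $R_0=\iota^{-1}(C_0)$.
\end{cor}

\begin{proof}
On the finite ideles of each field factor $F$, the map to $C$ induced by $\Theta$ is continuous and trivial on $F^\times$. It therefore factors through a ray class group of $F$. For $v\nmid m$, the elements $x\in X_v$ correspond to the primes of these fields which have degree one over $v$, and $f_{v,x}$ is a uniformiser at the corresponding prime. The first assertion follows, since each ray class contains infinitely many primes of degree one. Conversely $\theta({\bf x})$ always lies in $C_1$, and it lies in $C_0$ when ${\bf x}$ is minimal. The second assertion now follows from Proposition \ref{glob}.
\end{proof}

\section{The limiting distribution}

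\subsection{Counting types}

Put $z_v=\sum_{x\in X_v}q_v^{-w(x)}$ and $z_S=\prod_{v\in S}z_v$. Let $Y_v\in X_v$ be independent random variables, with $Y_v=x$ having probability $q_v^{-w(x)}/z_v$. Let $s_v$ be the sum of the terms of $z_v$ with $w(x)>1$, so that $\sigma_S=\sum_{v\notin S}s_v$.

Since $\sigma$ is finite, almost surely $w(Y_v)\le1$ for all but finitely many $v$. Hence
$$\prod_{v\notin S}\theta_{v,Y_v}$$
is a well-defined random element of $C/C_0$. We let $\nu_S$ be the $C_0$-invariant probability measure on $C$ which lifts its law. For a character $\xi$ of $C$ put $\widehat\nu_S(\xi)=\sum_\gamma\xi(\gamma)\nu_S(\gamma)$. This vanishes unless $\xi$ is trivial on $C_0$, and in that case it is the absolutely convergent product
\begin{equation}\label{fourier}
\widehat\nu_S(\xi)=\prod_{v\notin S}\frac1{z_v}\sum_{x\in X_v}\xi(\theta_{v,x})\,q_v^{-w(x)} .
\end{equation}
The probability that $w(Y_v)\le 1$ is $(z_v-s_v)/z_v\ge(1+s_v)^{-1}$. Therefore
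\begin{equation}\label{mass}
\nu_S(C_0)\ge\exp(-\sigma_S).
\end{equation}

As in [F] and [A], we count by comparison with Hecke $L$-functions.

\begin{prop}\label{count}
There is a constant $\kappa>0$ such that, for every $S$ and every $\gamma\in C$, the number of types ${\bf x}$ with support outside $S$, $\theta({\bf x})=\gamma$ and $D({\bf x})\le t$ is
$$\big(\kappa\, z_S^{-1}\nu_S(\gamma)+o(1)\big)\,t(\log t)^{b-1}.$$
\end{prop}

\begin{proof}
For a character $\xi$ of $C$ and ${\rm Re}\,s>1$, summing over types with support outside $S$ gives
$$Z_S(\xi,s)=\sum_{\bf x}\xi(\theta({\bf x}))D({\bf x})^{-s}=\prod_{v\notin S}\sum_{x\in X_v}\xi(\theta_{v,x})q_v^{-w(x)s}.$$
Let $\xi_i$ be the Hecke character of finite order of $F_i$ induced by $\xi\circ\Theta$. Choose $1<a\le 2$ such that $w$ takes no value in the interval $(1,a)$. For almost all $v$, the factors at $v$ of $Z_S(\xi,s)$ and of $\prod_iL(s,\xi_i)$ are both of the form
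$$1+\sum_{x\in X_v,\ w(x)=1}\xi(\theta_{v,x})q_v^{-s}+O(q_v^{-a\,{\rm Re}\,s}).$$
Thus $Z_S(\xi,s)$ is the product of $\prod_iL(s,\xi_i)$ with an Euler product which converges absolutely for ${\rm Re}\,s>1/a$. In that half-plane its only possible pole is at $s=1$. The order of the pole is at most $b$, and it is less than $b$ unless $\xi$ is trivial on $C_0$. For $\xi=1$ the order is exactly $b$, since the correcting factors are then positive at $s=1$.

If $\xi$ is trivial on $C_0$, then the product for $Z_S(\xi,s)/Z_\emptyset(1,s)$ converges uniformly for real $s\ge1$. So for every $\xi$ we have
$$\lim_{s\to1^+}Z_S(\xi,s)/Z_\emptyset(1,s)=z_S^{-1}\widehat\nu_S(\xi).$$
Let $\kappa'>0$ be the value of $(s-1)^bZ_\emptyset(1,s)$ at $s=1$. By orthogonality of characters,
$$\sum_{\theta({\bf x})=\gamma}D({\bf x})^{-s}=\frac{g(s)}{(s-1)^b},\qquad g(1)=\kappa'z_S^{-1}\nu_S(\gamma),$$
with $g$ holomorphic for ${\rm Re}\,s>1/a$.

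Delange's Tauberian theorem [D] states that a Dirichlet series of this form, with non-negative coefficients and $g(1)\neq0$, has counting function asymptotic to $g(1)\,t(\log t)^{b-1}/(b-1)!$. If $g(1)=0$, we apply the theorem to the sum of our series and $Z_\emptyset(1,s)$, and then subtract. The proposition follows with $\kappa=\kappa'/(b-1)!$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

By (\ref{mass}) we have $\nu_S(1)>0$. Propositions \ref{glob} and \ref{count} therefore show that $\delta_S(c)$ exists and is proportional to $\nu_S(\iota(c))$. By Corollary \ref{groups}, $R_0$ is a subgroup of $R$ and $\iota$ embeds $R/R_0$ in $C/C_0$. Hence for $c\in R$
\begin{equation}\label{formula}
\delta_S(c)=\frac1{|R_0|}\cdot\frac{\nu_S(\iota(c)C_0)}{\nu_S(\iota(R)C_0)} .
\end{equation}

Write $\iota(c)=\theta({\bf x})$ with the support of ${\bf x}$ outside $S$. With positive probability, $Y_v=x_v$ on this support and $w(Y_v)\le1$ elsewhere. This proves i). Part ii) follows from (\ref{mass}) and (\ref{formula}). The first half of iii) follows from i). For the second half choose $S_1$ with $\sigma_{S_1}<\log2$. Then $\delta_S(R_0)>1/2\ge[R:R_0]^{-1}$ for all $S\supset S_1$.

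It remains to treat $\delta^*$. If $h$ takes values in a subgroup $G'$, then $c(h)$ is induced from its class in $\Cl(\OO_K[G'])$. For $G'\ne 1$ we apply Propositions \ref{glob} and \ref{count} to $G'$, with the restriction of $w$ rescaled if necessary. This shows that the number of such $h$ with $c(h)=c$ and $D(h)\le t$, divided by $t(\log t)^{b-1}$, has a finite limit. By M\"obius inversion over the subgroups of $G$, the same is true of the surjective $h$. So $\delta^*$ exists provided that fields make up a positive proportion of all tame $G$-extensions. This is shown in the proof of the next proposition. \hfill$\Box$

\subsection{A lower bound for the bias}

Write $G$ as a product of cyclic groups of orders $m_1,\dots,m_u$. Choose distinct rational primes $p_j\equiv1$ mod $m_j$ which are unramified in $K$. We call these {\it auxiliary primes}.

\begin{prop}\label{bias}
Let $d=[K:\Q]$ and let $W$ be the largest value of $w$. Then
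$$B\ \ge\ \frac{[R:R_0]}{\exp(\sigma)},\qquad B^*\ \ge\ \frac{[R:R_0]}{\exp(\sigma)\,n^{du}\,(p_1\cdots p_u)^{dW}} .$$
\end{prop}

\begin{proof}
The first inequality follows from Theorem \ref{t1} ii). For the second, the subfields of degree $m_j$ of the $\Q(\mu_{p_j})$ define a tame homomorphism $h_0:\Omega\to G$ whose inertia groups generate $G$. Its set $\Sigma$ of ramified primes has at most $du$ elements. Hence $z_\Sigma\le n^{du}$, and also $D(h_0)\le(p_1\cdots p_u)^{dW}$.

Consider the types obtained by adjoining to the type of $h_0$ a type ${\bf y}$ with support outside $\Sigma$ and $\theta({\bf y})\in\iota(R_0)$. By Proposition \ref{glob}, each of them is the type of $|H|$ extensions. All of these are fields, and their classes lie in $c(h_0)R_0$. By Proposition \ref{count} their proportion among all tame $G$-extensions is
$$\frac{\nu_\Sigma(\iota(R_0))}{D(h_0)\,z_\Sigma\,\nu_\emptyset(\iota(R))}=\frac{\nu_\Sigma(C_0)}{D(h_0)\,z_\Sigma\,\nu_\emptyset(\iota(R)C_0)}\ \ge\ \frac{\exp(-\sigma)}{D(h_0)\,z_\Sigma}.$$
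The equality holds because the measures are $C_0$-invariant and $\iota(R)\cap C_0=\iota(R_0)$. Thus fields have positive proportion, and $\delta^*(c(h_0)R_0)$ is at least the quantity on the right. Some class in this coset receives at least $1/|R_0|$ of this mass.
\end{proof}

\section{The index $[R:R_0]$}

We now construct homomorphisms from $R/R_0$ to ray class groups of $K$. We extend the pairing $\langle\ ,\ \rangle$ linearly to $\Z[\widehat G]$. The sum $\langle\chi,x\rangle+\langle\bar\chi,x\rangle$ equals $1$ if $\chi\circ x\ne1$, and $0$ otherwise. This is the familiar relation between the resolvents of a character and its conjugate (see Section 3 of [CT]). Hence for $\beta=\sum_\chi\beta_\chi\chi$ we have
\begin{equation}\label{sym}
\langle\beta+\bar\beta,x\rangle=\sum_{\chi\circ x\neq1}\beta_\chi .
\end{equation}

Suppose that $\beta$ is $\Omega$-invariant. Then $\alpha=\beta+\bar\beta$ defines a $K$-homomorphism $T'\to{\bf G}_m$, namely $\rho\mapsto\prod_\chi\chi(\rho)^{\alpha_\chi}$, and this maps each $V_v$ into $\OO_v^\times$. Let $\mathfrak m$ be a non-zero ideal of $\OO_K$ and let $\Cl_{\mathfrak m}$ be the ray class group modulo $\mathfrak m$. We call $\alpha$ {\it admissible} for $\mathfrak m$ if

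\medskip
(a) $\langle\alpha,x\rangle=0$ whenever $w(x)=1$;

(b) $\alpha(u)\equiv1$ mod $\mathfrak m\OO_v$ for all $v\mid\mathfrak m$ and $u\in V_v$.

\begin{lemma}\label{index}
Let $\alpha_1,\dots,\alpha_J$ be admissible for $\mathfrak m$. There is a homomorphism from $R/R_0$ to the product of $J$ copies of $\Cl_{\mathfrak m}$ whose image contains
$$\big(y^{\,m\varphi(m)\langle\alpha_j,x\rangle}\big)_{1\le j\le J}$$
for all $y\in\Cl_{\mathfrak m}$ and $x\in X$. Here $\varphi$ is Euler's function.
\end{lemma}

\begin{proof}
By (b), $\alpha_j$ induces a homomorphism $\lambda_j:C\to\Cl_{\mathfrak m}$. Let $F$ be the field attached to the orbit of $x$. On the ideles of $F$, the map $\alpha_j\circ\Theta$ is $N_{F/K}$ raised to the power $\langle\alpha_j,x\rangle$. By (a), $\lambda_j$ is therefore trivial on $C_0$, and $\lambda_j\circ\iota$ is defined on $R/R_0$.

Represent $y^{\varphi(m)/[F:K]}$ by an idele of $K$. Regard it as an idele of $F$, and let $\gamma\in C_1$ be its image under $\Theta$. Then $\lambda_j(\gamma)=y^{\varphi(m)\langle\alpha_j,x\rangle}$ for all $j$. Moreover $\gamma^m\in\iota(R)$ by (\ref{mth}) and Corollary \ref{groups}.
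\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Choose a cyclic subgroup $I_1$ with $w(I_1)>1$. For a cyclic subgroup $I$ let $e_I=|I|^{-1}\sum_{g\in I}g$. These idempotents are linearly independent: if $I$ is maximal among the subgroups occurring in a relation, then a generator of $I$ occurs in $e_I$ alone. Hence the elements $1-e_I$ with $I\neq1$ are also independent.

The value $\chi(1-e_I)$ is $1$ if $\chi$ is non-trivial on $I$, and $0$ otherwise. There are therefore rational numbers $\beta_\chi$ such that
$$\sum_{\chi|_I\neq1}\beta_\chi$$
is positive for $I=I_1$ and zero for every other cyclic $I$. After averaging over ${\rm Gal}(\Q(\mu_m)/\Q)$ and clearing denominators, we may suppose that $\beta$ is integral and Galois-invariant. By (\ref{sym}), $\beta+\bar\beta$ is admissible for $\mathfrak m=\OO_K$. Lemma \ref{index} gives an integer $N\geq1$, independent of $K$, such that
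\begin{equation}\label{power}
[R:R_0]\ \ge\ \#\{y^N:\ y\in\Cl(\OO_K)\}.
\end{equation}

Now let $K$ be imaginary quadratic of discriminant $-\Delta$. By (\ref{sigma}), $\sigma$ is bounded independently of $K$. Suppose that a prime $p$ splits in $K$, and let $j$ be the order of the class of a prime $\mathfrak p$ above it. A generator of $\mathfrak p^j$ is not rational, so $p^j\ge\Delta/4$. Thus
$$[R:R_0]\ge\frac{\log(\Delta/4)}{N\log p}.$$

Fix a finite set $P$ of primes congruent to $1$ mod $m$, and consider the fields $K$ in which at least $u$ members of $P$ split. We use these as auxiliary primes in Proposition \ref{bias}. It follows that $B$ and $B^*$ tend to infinity with $\Delta$ on this set of fields. Among imaginary quadratic fields the splitting conditions at finitely many primes are asymptotically independent, and $p$ splits with probability $p/(2p+2)\geq 1/3$. The density of our set therefore tends to $1$ as $P$ grows. This proves i).

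For ii), the group $G$ is not elementary, so it has a quadratic character $\chi$ which is trivial on all elements of order $2$. Taking $\beta=\chi$ we obtain (\ref{power}) with $N=m\varphi(m)$, a power of $2$. Let $\omega(\Delta)$ be the number of prime factors of $\Delta$. By genus theory the kernel of $y\mapsto y^N$ has order at most $N^{\omega(\Delta)}\ll_\varepsilon\Delta^\varepsilon$. By Siegel's theorem $|\Cl(\OO_K)|\gg_\varepsilon\Delta^{1/2-\varepsilon}$. We can choose the auxiliary primes among the first $u+\omega(\Delta)$ primes congruent to $1$ mod $m$, and these are $\ll_\varepsilon\Delta^\varepsilon$. Proposition \ref{bias} now gives $B,\ B^*\gg_\varepsilon\Delta^{1/2-\varepsilon}$ for every $\varepsilon>0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t3}}

The class group of $K$ may now be trivial, and so we use a ray class group. The idea of the next lemma comes from [GRRS].

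\begin{lemma}\label{ray}
Let $K\neq\Q$. There are odd primes $r$ and $p$, with $p\not\equiv0,1$ mod $r$, and a prime $\mathfrak p$ of $K$ above $p$, such that $\Cl_{\mathfrak p}$ has an element of order $r$.
\end{lemma}

\begin{proof}
Let $L$ be the Galois closure of $K$ over $\Q$ and let $f$ be a prime divisor of $[L:\Q]$. Choose an odd prime $r\equiv1$ mod $f$ which is unramified in $L$. Then
$${\rm Gal}(L(\mu_r)/\Q)={\rm Gal}(L/\Q)\times(\Z/r\Z)^\times$$
has an element of order $f$ with both components non-trivial.

Let $L'$ be obtained from $L(\mu_r)$ by adjoining the $r$-th roots of all units of $L$. It is a finite Galois extension of $\Q$, of $r$-power degree over $L(\mu_r)$. So our element lifts to an element $\tau$ of order $f$ in ${\rm Gal}(L'/\Q)$. After conjugating $\tau$ we may assume that it is not the identity on $K$.

By Chebotarev's theorem there is an unramified prime $\mathfrak P$ of $L'$, above an odd prime $p\neq r$, with Frobenius $\tau$. Since $\tau$ moves $\mu_r$, we have $p\not\equiv1$ mod $r$. Let $\mathfrak p$ be the prime of $K$ below $\mathfrak P$. The group $\langle\tau\rangle$ meets ${\rm Gal}(L'/K)$ trivially, so $L'_{\mathfrak P}=K_{\mathfrak p}$. Hence $r$ divides $q_{\mathfrak p}-1$, and every unit of $K$ is an $r$-th power modulo $\mathfrak p$. The quotient of $(\OO_K/\mathfrak p)^\times$ by the image of the units therefore has order divisible by $r$, and it embeds in $\Cl_{\mathfrak p}$.
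\end{proof}

Fix such $r$, $p$ and $\mathfrak p$. Let $l_1<l_2<\cdots$ be the odd primes other than $p$ which are not congruent to $0$ or $1$ mod $r$. We put $N=l_1\cdots l_k$ and take $G$ cyclic of order $n=2pN$. Then $m\varphi(m)$ is prime to $r$. By the prime number theorem for progressions, $\log n=O(k\log k)$. All implied constants below are independent of $k$.

For each divisor $j$ of $N$ we put
$$\beta_j=\sum_{\chi^{pj}=1}\chi-p\sum_{\chi^j=1}\chi,\qquad\alpha_j=\beta_j+\bar\beta_j .$$
We check that $\alpha_j$ is admissible for $\mathfrak p$. The only $x$ of weight $1$ has order $2$, while the characters above have odd order. This gives (a). Let $u$ be a unit of $\OO_{\mathfrak p}^c[G]$. If $\psi^p=1$, then $(\chi\psi)(u)\equiv\chi(u)$ modulo the maximal ideal of $\OO_{\mathfrak p}^c$. Each character killed by $pj$ is uniquely a product $\chi\psi$ with $\chi^j=1=\psi^p$. This gives (b).

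For each divisor $e$ of $N$ choose $x_e\in X$ of order $pe$. Since $n$ is squarefree, (\ref{sym}) yields
$$\langle\alpha_j,x_e\rangle=\Big(pj-\frac{j}{\gcd(j,e)}\Big)-p\Big(j-\frac{j}{\gcd(j,e)}\Big)=(p-1)\frac{j}{\gcd(j,e)} .$$
The matrix $(j/\gcd(j,e))_{j,e\mid N}$ is the tensor product of the matrices
$$\begin{pmatrix}1&1\\ l_i&1\end{pmatrix},\qquad 1\le i\le k,$$
and so it is invertible modulo $r$. We apply Lemma \ref{index} with $y$ of order $r$ and obtain
$$[R:R_0]\ge r^{2^k}.$$

It remains to bound the other terms in Proposition \ref{bias}. An element of order $e\ge3$ has weight $2-2/e\geq4/3$. It contributes to $\sigma$ only at primes with $q_v\equiv1$ mod $e$, and $K$ has at most $d$ primes of any given norm. As $e^{2/e}<3$ for all positive integers $e$, we find
$$\sigma\le d\sum_{e\mid n,\ e\ge3}\varphi(e)\sum_{i\ge1}(ie)^{-2+2/e}\le 3d\,\zeta(4/3)\sum_{e\mid n}\frac1e=O(\log n).$$
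By Linnik's theorem (Theorem 18.1 of [IK]) there is a prime $p_1\equiv1$ mod $n$ with $p_1\le n^{O(1)}$. It exceeds $n$, so it is unramified in $K$ when $k$ is large. With this single auxiliary prime, Proposition \ref{bias} gives
$$\log B,\ \log B^*\ \ge\ 2^k\log r-O(k\log k).$$
This tends to infinity with $k$. \hfill$\Box$

\section{The square root of the codifferent}

In this section we prove Theorem \ref{t4}. Suppose that $n$ is odd. Let $\langle\chi,x\rangle_*$ be the number in $(-1/2,1/2)$ which is congruent to $\langle\chi,x\rangle$ modulo $\Z$. Using this pairing we define $\Theta^A$, $\theta^A_{v,x}$, $C_0^A$ and $\nu_S^A$ as before. This modification of the Stickelberger map is due to Tsang [T].

We first check Lemmas \ref{unr} and \ref{loc} for $A_h$. Let $h$ be local and tame, with ramification index $e$. Then $r(A_h)$ consists of the resolvends with coefficients in $\pi_v^{-(e-1)/2e}\OO_v^c$. This proves the analogue of the last assertion of Lemma \ref{unr}. In the proof of Lemma \ref{loc}, the ideal $\varpi^{-(e-1)/2}\OO_v[\varpi]$ has the generator
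$$y=e^{-1}\sum_{|i|<e/2}\varpi^i,\qquad\mbox{with}\quad\chi(r(y))=\varpi^{e\langle\chi,x\rangle_*}.$$
The rest of Sections 2 and 3 uses only these two lemmas. It follows that $R_0^A=\iota^{-1}(C_0^A)$, and that $\delta_S^A(c)$ exists and is proportional to $\nu_S^A(\iota(c))$.

The new feature is that the resolvents of $A_h$ are antisymmetric (see Section 3 of [CT]). We have $\langle\chi,x^{-1}\rangle_*=-\langle\chi,x\rangle_*$, and so
$$\theta^A_{v,x^{-1}}=(\theta^A_{v,x})^{-1}.$$
Since $w(x^{-1})=w(x)$, every factor in the analogue of (\ref{fourier}) is real. If $G$ is cyclic, then $|X_v|\le q_v-1$, and hence
$$\sum_{x\in X_v}\xi(\theta^A_{v,x})q_v^{-w(x)}\ \ge\ 1-\frac{q_v-2}{q_v}\ >\ 0 .$$
The product converges absolutely. Therefore $\widehat\nu^A_S(\xi)>0$ for every character $\xi$ of $C/C_0^A$. Summing over these characters, Fourier inversion gives
$$\nu_S^A(\gamma)=\frac1{|C|}\sum_\xi\widehat\nu_S^A(\xi)\,\overline{\xi(\gamma)}\ \le\ \nu_S^A(1).$$
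Equality holds exactly when $\xi(\gamma)=1$ for all such $\xi$, that is, when $\gamma\in C_0^A$. Taking $\gamma=\iota(c)$ proves the theorem. \hfill$\Box$

\section{Some examples}

In both examples $w$ is the discriminant weight and $S$ is empty.

\subsection{A cyclic quartic example}

Let $K=\Q(\sqrt{-23})$, which has class number $3$, and let $G=\Z/4\Z$. As in the proof of Theorem \ref{t2} ii), the inequality (\ref{power}) holds with $N=8$. Hence $[R:R_0]\ge3$.

The two elements of order $4$ have weight $3/2$. In $K$ the prime $3$ splits and $5$ is inert, so $q_v\equiv1$ mod $4$ implies $q_v\ge13$. There are at most two primes of each norm. By convexity
$$\sigma\le4\sum_{i\ge0}(13+4i)^{-3/2}\le\int_{11}^\infty t^{-3/2}\,dt=\frac2{\sqrt{11}}<\log2 .$$
Thus more than half of the tame $G$-extensions of $K$ have their class in a subgroup of index at least $3$. In particular, the proportion with a normal integral basis exceeds $3/(2|R|)$, whereas equidistribution would give $1/|R|$.

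\subsection{Real quadratic fields}

We show that the case $R_0^A\neq R^A$ of Theorem \ref{t4} is common. Let $G$ be cyclic of odd composite order $m$, and fix a prime $p\equiv1$ mod $m$. We claim that $j=[R^A:R_0^A]$ tends to infinity as $K$ runs through the real quadratic fields in which $p$ splits.

We may assume that $K\not\subset\Q(\mu_m)$. Put $F=K(\mu_m)$ and choose a character $\chi\neq1$ which is trivial on the subgroup of order $l$. The map $\rho\mapsto\chi(\rho)^m$ induces a homomorphism $C\to\Cl(\OO_F)$ which is trivial on $C_0^A$. Let $v$ be a prime above $p$ and let $x$ generate $X$. The image of $\theta^A_{v,x}$ is the class of an ideal $\mathfrak a$ supported above $v$. Its exponents are the numbers $m\langle\chi',x\rangle_*$, with $\chi'$ conjugate to $\chi$. These are non-zero, and $\bar{\mathfrak a}=\mathfrak a^{-1}$.

By (\ref{mth}) the class of $(\theta^A_{v,x})^m$ lies in $\iota(R^A)$. So $\mathfrak a^{mj}$ is principal, say with generator $y$. The number $y/\bar y$ generates $\mathfrak a^{2mj}$ and has absolute value $1$ at every infinite place of the CM field $F$. Its degree and height are therefore bounded in terms of $m$, $p$ and $j$. It does not lie in $\Q(\mu_m)$, because its divisor is non-zero and is supported above only one of the two primes of $K$ over $p$. Hence $F=\Q(\mu_m,y/\bar y)$. By Northcott's theorem, each value of $j$ occurs for only finitely many $K$, which proves the claim.

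Letting $p$ vary, we conclude from Theorem \ref{t4} that the classes of the $A_h$ fail to be equidistributed over a set of real quadratic fields of density one.

\end{document}
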